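\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title[Three factors and mixed monomials]{Waring-like decompositions of polynomials: three factors and mixed monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Waring problems, Chow--Veronese varieties, secant varieties, joins}

\begin{document}

\begin{abstract}
We study expressions of a form as a sum of monomials evaluated at linear forms. For every monomial with at most three distinct factors, we find the dimensions of all the associated secant varieties, in every degree $d\ge3$ and any number of variables. We also let the monomial vary from one summand to the next. The resulting joins are completely classified for ternary forms, and in degree at least four they have the expected dimension with finitely many exceptions.
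\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[x_1,\dots,x_n]=\oplus R_i$, where $n\ge2$ and $k$ is algebraically closed of characteristic zero. Let $M=Z_1^{d_1}\cdots Z_r^{d_r}$ be a monomial of degree $d\geq 3$ with all $d_i>0$. We say that $M$ has $r$ \emph{factors}. Catalisano, Chiantini, Geramita and Oneto \cite{CCGO} asked how many terms $L_1^{d_1}\cdots L_r^{d_r}$, with the $L_i$ linear, are needed to write a form of degree $d$. We consider their question and a mixed version of it.

\begin{defn}
Let $M_1,\dots,M_s$ be monomials of degree $d$, with $r_1,\dots,r_s$ factors. An \emph{$(M_1,\dots,M_s)$-decomposition} of $f\in R_d$ is an expression
$$f=\sum_{j=1}^sM_j(L_{1,j},\dots,L_{r_j,j}),\qquad L_{i,j}\in R_1 .$$
The \emph{$M$-rank} of $f$ is the least $s$ for which there is such an expression with all $M_j=M$.
\end{defn}

Let $\X_M\subseteq\PP(R_d)$ be the variety of the forms $L_1^{d_1}\cdots L_r^{d_r}$, also called a Chow--Veronese variety. The forms with an $(M_1,\dots,M_s)$-decomposition are dense in the join of $\X_{M_1},\dots,\X_{M_s}$. When all $M_j=M$, this join is the secant variety $\sigma_s(\X_M)$. Its \emph{expected dimension} is
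$$\min\Big\{\sum_{j=1}^s\big(r_j(n-1)+1\big),\binom{n+d-1}{d}\Big\}-1,$$
and it is \emph{defective} if its dimension is smaller. Torrance and Vannieuwenhoven \cite[Conjecture 1.1]{TV} conjecture that, for $d\ge3$, the only defective $\sigma_s(\X_M)$ are the known ones:
\begin{equation}\label{list}
\begin{array}{ll}
M=Z_1^3, & (n,s)=(5,7);\\
M=Z_1^4, & (n,s)=(3,5),\ (4,9),\ (5,14);\\
M=Z_1^2Z_2, & (n,s)=(3,2),\ (4,3),\ (5,4).
\end{array}
\end{equation}

\begin{rem}
$i)$ The main theorem of \cite{CCGO} is the case $s=2$. That paper also settles $n=2$ and some further small values of $s$.

$ii)$ The conjecture holds for $Z_1^d$ by Alexander and Hirschowitz \cite{AH}, and for $Z_1^{d-1}Z_2$ by Abo and Vannieuwenhoven \cite{AV}, who build on \cite{BCGI}. For $Z_1\cdots Z_d$ it was proved for $n=3$ in \cite{Abo}, for $s\le35$ in \cite{To}, and for $n=4$ or $d=3$ in \cite{TV}.

$iii)$ For arbitrary $M$, put $m=r(n-1)+1$. Blomenhofer and Casarotti \cite{BC} obtain the expected dimension whenever $s$ differs from $\dim R_d/m$ by at least $m$.
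\end{rem}

In Section 2 we show that the space spanned by the forms $F/L_i$, for $F=L_1^{d_1}\cdots L_r^{d_r}$, behaves exactly like $r$ general forms. This gives a version of the Horace method which does not depend on the exponents $d_i$.

In Section 3 we classify the defective joins of ternary forms, for arbitrary monomials. There are only two (Theorem \ref{ternary}).

Section 4 contains the main result, Theorem \ref{main}: the conjecture is true for every monomial with at most three factors, for all $n$, $d$ and $s$.

In Section 5 we prove that, outside a finite set of pairs $(n,d)$ with $d\ge4$, every join has the expected dimension, whatever the monomials (Theorem \ref{joins}). We do not prove the whole conjecture. Our results leave finitely many cases, all with $r\ge4$ and $n\ge4$.

\section{Preliminaries}

Put $V=R_1$, $a=n-1$ and $N(a,d)=\binom{a+d}{d}$. We say that we work \emph{in dimension $a$}. The \emph{size} of a collection of subspaces of $R_d$ is the sum of their dimensions, and its \emph{deficiency} is $N(a,d)$ minus its size. It has \emph{maximal rank} if its sum is direct or equals $R_d$. Members of a collection are general in their families unless we say otherwise. Specializing them, or passing to limits, cannot increase the dimension of their sum.

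For $F=L_1^{d_1}\cdots L_r^{d_r}$ put
$$E=\spn{F/L_1,\dots,F/L_r}\subseteq R_{d-1},\qquad T=EV\subseteq R_d .$$

\begin{lem}[Terracini's Lemma and {\cite[Proposition 2.2]{CCGO}}]
The affine tangent space to $\X_M$ at a general $F$ is $T$, of dimension $ra+1$. A join has the expected dimension if and only if the corresponding spaces $T$ have maximal rank.
\end{lem}

For independent $L,y,z\in V$ and a nonzero cubic form $c$ in $y,z$, put
\begin{gather*}
P=L^{d-1}V,\qquad Q=L^{d-2}\spn{L,y}V,\qquad Q^+=Q+\spn{L^{d-3}y^3},\\
C=L^{d-2}\spn{L,y,z}V+\spn{L^{d-3}c},\qquad H_r=L^{d-r}\spn{L,y}^{r-1}V .
\end{gather*}
Their dimensions are $a+1$, $2a+1$, $2a+2$, $3a+1$ and $ra+1$. Note that $H_1=P$ and $H_2=Q$ are the spaces $T$ of $Z_1^d$ and $Z_1^{d-1}Z_2$.

\begin{thm}\label{known}
Let $d\ge3$.

$i)$ \cite{AH} Any $s$ general spaces $P$ have maximal rank, unless $(a,d,s)$ is $(2,4,5)$, $(3,4,9)$, $(4,4,14)$ or $(4,3,7)$.

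$ii)$ \cite{AV} Any $s$ general spaces $Q$ have maximal rank, unless $d=3$ and $s=a\in\{2,3,4\}$.

$iii)$ \cite{TV} For $M=Z_1Z_2Z_3$ no $\sigma_s(\X_M)$ is defective.

In each exceptional case the sum is a hyperplane.
\end{thm}

\begin{lem}\label{limits}
For any $M$ with $r$ factors, every $H_r$ is a limit of spaces $T$. If $r=3$, so is every $C$.
\end{lem}

\begin{proof}
If the $L_i$ are pairwise independent members of $\spn{L,y}$, then $T=G\spn{L,y}^{r-1}V$ with $G=\prod L_i^{d_i-1}$. Letting all $L_i$ tend to $L$ gives $H_r$.

For $r=3$ write $V=\spn L\oplus V_0$, set $L=1$ and take $L_i=1+\epsilon l_i$, with $l_i$ general in $\spn{y,z}\subseteq V_0$. As $\epsilon\to0$ we have $F\to1$, and the limit of $T$ contains $1$, $V_0$ and $(l_i-l_j)V_0$. It also contains the leading term of $\sum_i(l_{i+1}-l_{i+2})/L_i$, with indices modulo $3$. This term is $\pm(l_1-l_2)(l_2-l_3)(l_3-l_1)$. So the limit is a space $C$ with $c$ general.
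\end{proof}

Each $\xi\in V^*$ acts on $R$ as a derivation. Suppose $\xi(L)\neq0$. The spaces above, and the spaces $L^{d-r}R_r$, are sums of pieces $L^{d-j}W_j$ with $W_j\subseteq S^j(\ker\xi)$. Hence $\xi$ maps each of them isomorphically onto the space given by the same formula in degree $d-1$, as long as the exponents of $L$ remain nonnegative. We use the same name in every degree.

Fix $\xi\neq0$. A \emph{block of weight $r$} in $R_\delta$, where $1\le r\le\delta$, is a space $\xi^jT$ with $j\ge0$ and $T$ coming from a monomial of degree $\delta+j$ with $r$ factors. It has dimension $ra+1$, and it specializes to $H_r$, and to $C$ if $r=3$. The span of a general form counts as a block of weight $0$.

Let $U\subseteq R_d$ be any subspace, and let $U_0$ be its generic initial space for the reverse lexicographic order. It is a limit of translates of $U$ and is Borel-fixed \cite[\S15.9]{Ei}. Setting $x_n=1$ identifies $R_d$ with the ring $k[x_1,\dots,x_a]/(x_1,\dots,x_a)^{d+1}$, in which $U_0$ is an ideal. The set $A$ of monomials outside $U_0$ is \emph{stable}: it is closed under division and under replacing $x_i$ by $x_j$ for $i<j\le a$. For general $L_i=1+l_i$ the form $F$ is a unit of this ring. Therefore
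\begin{equation}\label{untwist}
\dim(U+T)\ \ge\ \dim\Big(U_0+\sum_i\frac{V}{1+l_i}\Big),
\end{equation}
and the right side does not involve the exponents $d_i$.

Call a family of subspaces \emph{free} if, for every fixed $U$, its general member and $U$ have maximal rank. A general member of a free family may be replaced by general forms in any dimension count.

\begin{lem}\label{free}
$i)$ The spaces $E$, and the spaces $\xi^jE$, form free families.

$ii)$ If $U\subseteq R_3$ has codimension at least $5$, then it meets a general $L^2\spn{L,y,z}$ trivially.

$iii)$ For any $U\subseteq R_d$ and general $L,y$, either $U+L^{d-1}V=R_d$ or $L^{d-2}y^2\notin U+L^{d-1}V$.
\end{lem}

\begin{proof}
$i)$ As in \eqref{untwist}, now in degree $d-1$, we may replace $U$ by $U_0$ and $E$ by the span of the $1/(1+l_i)$. View $l_i$ as its vector of coefficients. The coefficient of $x^\alpha$ in $1/(1+l_i)$ is a fixed nonzero multiple of $l_i^\alpha$, and the matrix $(l_i^\alpha)_{i\le r,\ \alpha\in A}$ has maximal rank. For $\xi^jE$, apply this to the inverse image of $U$ under the surjection $\xi^j$.

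$ii)$ The set $A$ does not consist only of powers of $x_a$, so it contains $1$, $x_a$ and $x_{a-1}$.

$iii)$ If $L^{d-2}R_2\subseteq U+L^{d-1}V$ for general $L$, then the map $L\mapsto U+L^{d-1}V$ to the Grassmannian has zero differential. Its constant value contains every $L^d$.
\end{proof}

Choose $x\in V$ and $\eta\in V^*$ with $\xi(x)=0$ and $\eta(x)=1$. Put $V'=\ker\eta$ and $R'=\operatorname{Sym}V'\cong R/(x)$. A bar denotes reduction modulo $x$. A general block reduces to a general block of the same kind in dimension $a-1$. For blocks with $j=0$ the form $\xi$ plays no role. The next result is our version of the Horace method of \cite{AH}.

\begin{prop}\label{horace}
Let $U\subseteq R_\delta$ be any subspace, and let $B_1,\dots,B_t$ be general blocks of total weight $\rho$. Then
$$\dim\Big(U+\sum B_i\Big)\ge\dim\Big((U\cap R')+\sum\bar B_i\Big)+\min\{N(a,\delta-1),\ \dim\eta U+\rho\}.$$
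The same holds if some $B_i$ are spaces $Q^+$, counted with weight $2$.
\end{prop}

\begin{proof}
The automorphisms that fix $V'$ and send $x$ to $\lambda x$ commute with $\xi$, so they preserve the families of the $B_i$. We may therefore replace $U$ by its limit for $\lambda\to\infty$. This is $(U\cap R')\oplus xU_1$, where $\dim U_1=\dim\eta U$. The first term of the bound is the dimension of the new sum modulo $x$. Each $B_i$ contains $xE_i$, where $E_i$ moves in a free family and its dimension is the weight of $B_i$. So the kernel of reduction contains $x(U_1+\sum E_i)$, which gives the second term.
\end{proof}

\begin{rem}\label{iterate}
Suppose $U=J+\sum B'_i$, where the $B'_i$ are blocks and $J$ is a sum of the explicit spaces above. For general $\eta$ the space $\eta J$ does not depend on $\eta$. By semicontinuity, $\dim\eta U\ge\dim(\eta J+\sum\xi B'_i)$ for general $\eta$. This allows us to iterate Proposition \ref{horace}.
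\end{rem}

\section{The Ternary Case}

In this section $a=2$.

\begin{thm}\label{ternary}
Let $\delta\ge3$. General blocks of positive weight in $R_\delta$ have maximal rank, except possibly for five blocks of weight $1$ with $\delta=4$, and two blocks of weight $2$ with $\delta=3$. In particular, for $n=3$ the only defective joins are $\sigma_5(\X_{Z_1^4})$ and $\sigma_2(\X_{Z_1^2Z_2})$.
\end{thm}

\begin{lem}\label{fat}
Let $U\subseteq R_\delta$ have codimension at most $2r+1$, and suppose $U+L^{\delta-r}R_r=R_\delta$ for some $L$. Then $U+B=R_\delta$ for a general block $B$ of weight $r$.
\end{lem}

\begin{proof}
The hypothesis holds for general $L$. Taking inverse images under $\xi^j$, we may assume $B=T$. Then $A$ consists of monomials of degree at most $r$. Enlarge it to a stable set of exactly $2r+1$ such monomials. The coefficient of $x^\alpha$ in $x_j/(1+l_i)$ is $\partial l_i^\alpha/\partial l_{ij}$ times a nonzero constant depending only on $\alpha$. By \eqref{untwist} it suffices to show that the square matrix $(\alpha_jl_i^\alpha)$, with rows $(i,j)$ and columns $x^\alpha\in A\setminus\{1\}$, is nonsingular.

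We use induction on $r$ and a leading term argument of the kind used in \cite{Dr}. Order monomials by degree, and then by the exponent of $x_1$. Let $u$ be the largest member of $A$, and let $v$ be the largest whose exponent vector is not proportional to that of $u$. Among pairs with independent exponents, $\{u,v\}$ is the only one with the largest product. By Laplace expansion along the two rows of $l_r$, it is enough that $A\setminus\{u,v\}$ be stable and of degree at most $r-1$.

If $x_1$ divides $u$, then $v=ux_2/x_1$ is the second largest member. Otherwise $v$ is the largest member divisible by $x_1$. In both cases the rest is stable. Finally, $x_1^2x_2^{r-2}\in A$ would force $|A|\ge3r>2r+1$. So the members of degree $r$ are among $x_2^r$ and $x_1x_2^{r-1}$, and they have been removed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ternary}]
We use induction on the number of blocks. Let $B$ have the largest weight $r$. By Theorem \ref{known} and Lemma \ref{limits} we may assume that $r\ge2$, and that some block has weight $1$ if $r=2$. Let $W$ be the sum of the other blocks. There is nothing to prove if $W$ has codimension at most $1$, so we may assume that they are independent. Adding blocks of weight $0$, we may also assume that their size is at least $N(2,\delta)-2r-1$. By Lemma \ref{fat} it suffices to prove $W+x^{\delta-r}R_r=R_\delta$. This is trivial for $\delta=r$, so let $\delta>r$.

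Say that a block of weight $\rho$ has \emph{length} $\rho+1$. If $W$ consists of $b$ blocks, their total length is $(\dim W+b)/2$. This exceeds $\delta$, because $(\delta^2-5\delta+2)/2+b\ge0$ (if $\delta=3$ then $b\ge2$). List them by decreasing weight, and cut the list into consecutive groups $G_\delta,\dots,G_{r+1}$ as follows.
\begin{itemize}
\item $G_\delta$ is the shortest initial segment of length at least $\delta+1$. Its length is $\delta+1+o$ with $0\le o\le r$.
\item For $r+1<j<\delta$, $G_j$ is the longest next segment of length at most $j+1$.
\item $G_{r+1}$ receives all the remaining blocks.
\end{itemize}
If $r=o=2$, we exchange the last block of $G_\delta$ for one of weight $1$ before ordering and cutting the rest. Thus $o\le1$ when $r=2$.

Let $g_j$ be the total weight of $G_j$, and put $e_j=\max\{0,j+1-\operatorname{length}G_j\}$. Let $c_j$ be the codimension in $R_j$ of the sum of $x^{j-r}R_r$ and the $\xi^{\delta-j}B'$, for $B'\in G_{r+1}\cup\dots\cup G_j$. Blocks of binary forms have maximal rank, by specialization to the spaces $H_\rho$ and Hermite interpolation. Proposition \ref{horace} and Remark \ref{iterate} give
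\begin{equation}\label{rec}
c_r=0,\qquad c_j\le e_j+\max\{0,c_{j-1}-g_j\}.
\end{equation}

Suppose $c_\delta>0$. Since $e_\delta=0$, we have $\delta\ge r+2$. Let $h$ be the least index with $G_h\ne\emptyset$. For $h<j<\delta$, the number $e_j$ is at most the weight of the block that follows $G_j$, so $e_j\le g_{j+1}$. Hence $c_{j-1}>g_j$ for all $j>h$: otherwise \eqref{rec} would give in turn $c_j\le e_j,\dots,c_\delta\le e_\delta$.

If $h>r+1$, then $c_{h-1}=N(2,h-1)-N(2,r)\ge g_h$. Indeed $g_h\le h$ when $h<\delta$, and $c_\delta>0$ when $h=\delta$. If $h=r+1$, then $e_{r+1}\ge c_{r+1}>g_{r+2}$. In both cases, summing \eqref{rec} gives
\begin{equation}\label{sum}
0<c_\delta\le N(2,\delta)-N(2,r)-\dim W+o+g_{r+1}\le o+g_{r+1}-\binom r2 .
\end{equation}

Suppose $g_{r+1}>0$, and let $G_{r+2}$ have $b'$ blocks and weight $g$. Then $1\le b'\le g$ and $e_{r+2}\le g/b'$, so $r+3\le g+b'+g/b'\le2g+1$. Therefore $g_{r+1}\le r+1-e_{r+1}\le r-g\le(r-2)/2$. So in all cases $g_{r+1}\le\lfloor(r-2)/2\rfloor$. Together with the bounds on $o$, this contradicts \eqref{sum}.
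\end{proof}

\section{The Secant Varieties for Three Factors}

\begin{thm}\label{main}
Let $M$ have degree $d\ge3$ and at most three factors. Then $\sigma_s(\X_M)$ has the expected dimension for all $n$ and $s$, except in the cases \eqref{list}. In particular, if $M$ has exactly three factors, the $M$-rank of a general form is always
$$\left\lceil\frac{1}{3n-2}\binom{n+d-1}{d}\right\rceil .$$
\end{thm}

Theorem \ref{known} and Lemma \ref{limits} settle $r\le2$ and $d=3$. The case $a=1$ is in \cite{CCGO}, and $a=2$ is Theorem \ref{ternary}. So let $r=3$, $a\ge3$ and $d\ge4$. It is enough to treat the floor and the ceiling of $N(a,d)/(3a+1)$. From now on $s$ is one of these.

If $xY_j'\subseteq Y_j$ for all $j$, then
\begin{equation}\label{split}
\dim\sum Y_j\ge\dim\sum\bar Y_j+\dim\sum Y_j'.
\end{equation}
In degree $4$ we use the following \emph{moves}. The first two apply to $T$ as well, by Lemma \ref{limits}.
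$$
\begin{array}{c|c|c|c}
Y&\text{specialization}&\bar Y&Y'\\ \hline
C&z=x,\ c=xy^2&Q&L^2V+\spn{Ly^2}\\
C&z=x,\ c=y^3&Q^+&L^2V\\
Q&y=x&P&L^2V\\
Q^+&y=x&P&L^2V+\spn{Lx^2}\\
P&L=x&0&x^2V
\end{array}
$$
For an unmoved $T$, $Q$, $Q^+$ or $P$, the space $Y'$ is free, of dimension $3$, $2$, $2$ or $1$. For an unmoved $C$ it is $L^2\spn{L,y,z}$. In every case $\dim Y=\dim\bar Y+\dim Y'$. By Lemma \ref{free}$\,iii)$, the forms $Ly^2$ may be treated as general cubics.

\subsection{Degree four}

A \emph{state} $(t,h,e,p)_i$ is a collection of $t$ spaces $T$, $h$ spaces $Q$, $e$ spaces $Q^+$ and $p$ spaces $P$ of quartics in dimension $i$, of size exactly $N(i,4)$. It is \emph{good} if its sum is direct. Its weight $\rho=3t+2h+2e+p$ lies between $N(i,4)/(i+1)$ and $3N(i,4)/(3i+1)$. So $D=N(i,3)-\rho$ satisfies
\begin{equation}\label{D}
D_i^-:=\frac{9i-8}{12i+4}N(i,3)\ \le\ D\ \le\ \frac{i(i+2)(i+3)}8=:D_i^+ .
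\end{equation}
To obtain a state in dimension $i-1$, we must lower the size of the reductions by exactly $D$. The moves $T\to Q$ and $Q\to P$ lower it by $i-1$, and $T\to Q^+$ lowers it by $i-2$. The move $Q^+\to P$, or the removal of a $P$, lowers it by $i$.

Let $q$ be the number of spaces moved or removed, and suppose that at most $i$ spaces $Q^+$ are moved. In each of the following two steps, if the new state is good then so is the old one.

\smallskip
\emph{Step I.} Here $i\ge5$, nothing is removed, and $(q+1)(i+1)\le N(i,3)$ if some $Q^+$ is moved. Apply \eqref{split} and Theorem \ref{known}$\,i)$, noting that the forms $Lx^2$ are independent elements of the additional space $x^2V$.

The same argument shows that $s$ spaces $T$ in dimension $a\ge5$ have maximal rank if moving some of them gives a good state in dimension $a-1$.

\smallskip
\emph{Step II.} Here $i\ge6$, removals are allowed, and $iq+\tau\le N(i-1,3)$, where $\tau$ is the number of $T$'s moved. Take the forms $L,y$ of the moved $T$'s, and the forms $L$ of the other moved spaces, in $V'$. Apply Proposition \ref{horace}, with $U$ the sum of the moved and removed spaces. Then $U\cap R'$ contains the spaces $\bar Y$ of the moved ones. Also $\eta U$ is the sum of their spaces $Y'$ and of one general $L^2V$ for each removal.

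To see that this sum is direct, specialize all the $L$'s into $V'$ and grade by powers of $x$. In degree $0$ use Theorem \ref{known}$\,i)$ and Lemma \ref{free}$\,iii)$ in dimension $i-1$. In degree $1$ we have $q\le\binom{i+1}2$ general squares. In degree $2$ we have at most $i$ general linear forms. If no $Q^+$ is moved, one further $P$ can be removed, by specializing it to $x^2V$.

\begin{lem}\label{end}
The states $(0,5,0,5)_4$, $(0,6,0,10)_5$ and $(0,6,1,8)_5$ are good. So is every state $(0,h,e,p)_i$ such that $i\ge6$, $p\ge i-2$, $e\le i$ (with $e\le6$ if $i=7$), and either $h>0$ or $e=0$.
\end{lem}

\begin{proof}
Removing the five $P$'s from the first state leaves five $Q$'s in dimension $3$, and Theorem \ref{known}$\,ii)$ applies. The next two states lead to the first one: move one $Q$ and the $Q^+$, if there is one, and remove six or five $P$'s. In these three cases we use Proposition \ref{horace} as in Step II. At most two $L$'s lie in $V'$, so $x$ and the $L$'s are in general position, and Theorem \ref{known}$\,i)$ applies directly to $\eta U$.

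For the rest we use induction on $i$. If $h=e=0$ we use Theorem \ref{known}$\,i)$, so let $h>0$. For even $i$, the number $i+1$ divides $N(i,4)$, and hence divides $h$.

If $i=6$, the state is $(0,7,e,17-2e)$ or $(0,14,0,4)$. Step II leads to $(0,6,0,10)_5$. In the first case we move one $Q$ and all $Q^+$, and remove $8-e$ spaces $P$. In the second we move eight $Q$'s and remove two $P$'s, using the last sentence of Step II.

Let $i\ge7$. Move all $Q^+$, move $\sigma$ spaces $Q$ and remove $\beta$ spaces $P$, where
$$(i-1)\sigma+i(e+\beta)=D .$$
We take the integer solution with $\sigma\le h$ and the least $\beta\ge0$. We have $q\le D/(i-1)$, which gives $iq\le N(i-1,3)$ for $i\ge8$. For $i=7$ this could fail only if $D=78$ and $\sigma=13$, but $D=78$ forces $h=6$.

It remains to check that $\sigma\ge0$, that $\beta\le p$, and that $p'=p-\beta+\sigma+e$ is at least $i-3$. If $\beta\le i-2$, then \eqref{D} gives $\sigma>-1$ and $p'\ge q-\beta\ge D/i-(i-2)\ge i-3$. If $\beta\ge i-1$, then $h'=h-\sigma\le i-1$ by minimality. For even $i$ we have $h\ge i+1$. For odd $i$ we have $i\mid h'$, so $h'=0$. In both cases $\sigma\ge0$. Moreover
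$$ip'=N(i-1,4)-(2i-1)h'\ge N(i-1,3)\ge iq,$$
which gives the other two inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $d=4$]
If $a=3,4,5$, or $(a,s)=(6,12)$, move every $T$ to $Q$. The two collections on the right of \eqref{split} have maximal rank, and their sizes are $s(2a-1)$ and $s(a+2)$. In each case both are independent or both fill.

If $(a,s)=(6,11)$, Step I leads to $(1,10,0,0)_5$. Specialize the $T$ to a general $C$, and apply Proposition \ref{horace} with $U$ the sum of $C$ and five $Q$'s moved as in Step II. This leads to $(0,5,0,5)_4$. We need $C$ and five general $P$'s to be independent among cubics in six variables. Put the $P$'s at $x_1,\dots,x_5$, which span a space $V_0$. Take $L=x_6$, $c=y^3$ and general $y,z\in V_0$, and grade by powers of $x_6$. The claim follows because $y^3\notin\sum x_j^2V_0$, and the five squares $x_j^2$ are independent modulo $\spn{y,z}V_0$.

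For $7\le a\le11$, two applications of Step I give the following states.
$$
\begin{array}{cc|ll}
a&s&\text{first}&\text{second}\\ \hline
7&15&(2,10,3,0)_6&(0,6,1,8)_5\\
8&19&(6,10,3,0)_7&(0,7,5,7)_6\\
8&20&(4,14,2,0)_7&(0,7,4,9)_6\\
9&25&(8,11,6,0)_8&(0,14,4,7)_7\\
9&26&(6,15,5,0)_8&(0,14,3,9)_7\\
10&32&(11,13,8,0)_9&(0,18,7,7)_8\\
10&33&(9,17,7,0)_9&(0,18,6,9)_8\\
11&40&(16,23,1,0)_{10}&(0,35,0,5)_9\\
11&41&(14,27,0,0)_{10}&(0,25,8,8)_9
\end{array}
$$
Step II takes $(0,35,0,5)_9$ to $(0,18,0,21)_8$. Lemma \ref{end} finishes all these cases.

Let $a\ge12$, and put $q_i^+=\lfloor D_i^+/(i-1)\rfloor+1$. We first move $q_1$ of the $T$'s, of which $e$ become $Q^+$, where
$$(a-1)q_1-e=s(3a-2)-N(a-1,4),\qquad 0\le e\le a-2 .$$
Then $q_1\ge\max\{28,q^+_{a-1}\}$. For $a=12$ this is a direct computation. For $a\ge13$ it follows from
$$q_1>\frac{D_a^-}{a-1}-3.01\ge\frac{D_{a-1}^+}{a-2}.$$
The resulting state has $t=\rho-2s\ge N(a-1,4)/a-2s\ge a-3$.

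Now consider a state in dimension $i\ge11$ with $t\ge i-2$, $e\le i-1$ and $w:=h+e\ge q_i^+$. Solve $(i-1)q=D+e'-e$ with $0\le e'\le i-2$. By \eqref{D}, $2i+2\le q\le q_i^+$. Move $\tau=\min\{t,q-i+1\}$ spaces $T$, of which $\max\{0,e'-e\}$ become $Q^+$. Move also $q-\tau$ spaces of weight $2$, of which $\max\{0,e-e'\}$ are $Q^+$. This is possible because $\tau\ge e'$, $q-\tau\ge i-1\ge e$ and $w\ge q$. It is an instance of Step I.

This step increases $p$ by at least $i-1$ and changes $w$ by $2\tau-q$. If no $T$ remains, the new $w$ is at least $2\tau>e'$, and Lemma \ref{end} applies. Otherwise $w$ increases by at least $4$, and we repeat the step as long as $t\ge i-2$. We cannot arrive in dimension $10$ with $t\ge8$, since then $\rho\ge24+2\cdot32+10>3N(10,4)/31$.

So we are left with a state in dimension $i\ge10$ with $0<t\le i-3$, $e\le i-1$, $p\ge i$ and $w\ge q_i^+$. Solve $(i-1)\sigma+ib=D$ with $\sigma\le h+t$ and the least $b\ge0$. Move all the $T$'s to $Q$, move $\sigma-t$ spaces $Q$ and $\min\{e,b\}$ spaces $Q^+$, and remove $\beta=b-\min\{e,b\}$ spaces $P$. Here $q=\sigma+b<q_i^+\le w$.

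If $b\le i-2$, then $\sigma\ge t$ by \eqref{D}. Otherwise $\sigma\ge h+t-i+1\ge t$, and $b=q-\sigma\le e+i-3$. In both cases $\beta\le i-2$ and $b\le2i-4$. Now \eqref{D} gives $iq+t\le N(i-1,3)$, so Step II applies. It also gives $q=(D-b)/(i-1)>3i-11$. The new state contains a $Q$, and has $p+q-t-2\beta\ge i-3$ spaces $P$. It is good by Lemma \ref{end}.
\end{proof}

\subsection{Higher degrees}

We first need two independence criteria for quartics. Put $S_a=N(a,4)-\binom a2$, so that $S_2,\dots,S_6$ are $14,32,64,116,195$.

\begin{lem}\label{PQ}
For $a\ge2$, general spaces $P$ and $Q$ of quartics, of size at most $S_a$, are independent.
\end{lem}

\begin{proof}
We use induction on $a$, starting from Theorem \ref{ternary}. Let there be $h$ spaces $Q$ and $p$ spaces $P$. We alter spaces one at a time, and stop as soon as the reductions have size at most $S_{a-1}$.

If $(2a-1)h\le S_{a-1}$, we put $P$'s into the space $U$ of Proposition \ref{horace}. Otherwise we use \eqref{split}, moving $Q$'s and then, if necessary, one $P$. To see that this suffices, note that $h+p\le(S_a-ah)/(a+1)$ and $h>S_{a-1}/(2a-1)$. For $a=3$ this gives $h+p\le5$, while $h\le4$. For $a=4,5$ it gives $h+p\le8,12$. For $a\ge6$ it gives $a(h+p)\le S_{a-1}$, since $S_a/S_{a-1}\le(a+1)/a+a/(2a-1)$.

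If nothing is altered, the spaces of cubics have size at most $S_a/a\le N(a,3)$. Otherwise their size is at most $S_a-S_{a-1}+a-1=N(a,3)$. They are general $P$'s and free spaces, hence independent unless $a=4$ and there are seven $P$'s. In that case the collection has seven members, all altered. But the reductions would then have size at most $31$ before the last alteration, and we would have stopped.
\end{proof}

Fix a hyperplane $V'\subset V$. Let $Q^*$ denote a space $Q$ with $L$ general in $V'$ and $y$ general in $V$. Let $P^*=L^{d-1}V+\spn{L^{d-2}y^2}$, with $L,y$ general in $V'$. Remark \ref{iterate} applies to these spaces too.

\begin{lem}\label{base}
Let $a\ge3$. Consider $t,h,p,v,\varepsilon$ spaces of quartics of types $C,Q,P,Q^*,P^*$ respectively, where $\varepsilon\le1$ and $2v+\varepsilon\le3a-3$. They are independent if their deficiency is at least $\binom{a+1}2$ and
\begin{equation}\label{cond}
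(2a-1)(t+v)+a(h+p+\varepsilon)\le S_{a-1}.
\end{equation}
\end{lem}

\begin{proof}
Take $x\notin V'$. Move $C$'s to $Q$, and after them the $h$ spaces $Q$ to $P$, as long as the size of the $Y'$ stays at most $N(a,3)-2$. Say that $\sigma$ spaces are moved.

The $\sigma$ spaces $L^2V$ are independent by Theorem \ref{known}$\,i)$. Let $U$ be their sum. If $\sigma\le a$, then $\dim(U\cap R')=\binom\sigma2\le N(a-1,3)-(3a-3)$. If $\sigma>a$, then $U+R_3'=R_3$. The spaces $Y'$ of $Q^*$ and $P^*$ are $L^2\spn{L,y}$ and $\spn{L^3}$, which specialize to free subspaces of $R_3'$. So in both cases they can be added to $U$ independently. Lemma \ref{free} then shows that all the $Y'$ are independent.

The reductions are general spaces $C,Q,P$, together with one general form if $\varepsilon=1$, by Lemma \ref{free}$\,iii)$. If all $t+h$ spaces were moved, we conclude by \eqref{cond} and Lemma \ref{PQ}. Otherwise the deficiency has dropped by at most $a$. If no $C$ is left, Lemma \ref{PQ} applies again.

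If some $C$ is left, then $(a+2)t+2(h+v)+p+\varepsilon>N(a,3)-2$. We repeat the procedure in dimensions $b=a-1,a-2,\dots$ while a $C$ remains. Moving every $C$ and $Q$ in dimension $b$ would give spaces $Y'$ of size at least
$$(b+1)(t+h+v)+p+\varepsilon>\frac{b+1}{a+2}\big(N(a,3)-2\big)>N(b,3)-2 .$$
So each repetition is stopped by the size, and the deficiency drops by at most $b$. If we reach $b=3$, the size is at most $29$, and every $C$ gets moved. After the last repetition, in dimension $b$ say, the deficiency is still at least $\binom b2$. Lemma \ref{PQ} completes the proof.
\end{proof}

Put $\kappa_a=N(a,4)-\frac{3a+1}{2a-1}S_{a-1}$. Multiplying \eqref{cond} by $\frac{3a+1}{2a-1}$ shows that both conditions of the lemma hold if the deficiency is at least
\begin{equation}\label{Lambda}
\Lambda=\max\Big\{\binom{a+1}2,\ \kappa_a+av+\frac{a+1}2(p+\varepsilon)\Big\}.
\end{equation}
For $a=3,\dots,9$, the number $\kappa_a$ is at most $7$, $10.6$, $12.3$, $9.7$, $0$, $-20$, $-54$.

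\begin{proof}[Proof of Theorem \ref{main} for $d\ge5$]
Write the residue of $3N(a,d)$ modulo $3a+1$ as $2p_a+h_a$, with $h_a\in\{0,1\}$. Then
$$N(a,d)=t_a(3a+1)+h_a(2a+1)+p_a(a+1)$$
for an integer $t_a$, and
\begin{equation}\label{ta}
t_a>\frac{N(a,d)}{3a+1}-\frac{a+2}2,\qquad t_a+h_a+p_a<\frac{N(a,d)}{3a+1}+a .
\end{equation}
Let $\mathcal S_a$ consist of $t_a$ spaces $T$, $h_a$ spaces $Q$ and $p_a$ spaces $P$. We prove by induction on $a$ that both $\mathcal S_a$ and the collection of $s$ spaces $T$ have maximal rank. For $a=2$ this is Theorem \ref{ternary}.

\smallskip
\emph{Reduction to degree $d-1$.} Let $a\ge3$. Either collection has at least $t_a$ spaces $T$, and $t_a\ge t_{a-1}+h_{a-1}+p_{a-1}$. This follows from \eqref{ta} if $d\ge6$ or $a\ge8$, and from the table below otherwise.

In Proposition \ref{horace} take as $B_i$ a set of $t_{a-1}$ spaces $T$, and as many of the $Q$'s and $P$'s of the collection as $\mathcal S_{a-1}$ can use. For each $P$ still missing from $\mathcal S_{a-1}$, specialize a further $T$ to $H_3$ with $L\in V'$. If a $Q$ is missing, specialize a $T$ to $C$ with $L,y\in V'$, $z=x$ and $c=xy^2$. Let $U$ be the sum of all the spaces other than the $B_i$. The specialized spaces meet $R'$ in the missing spaces. So the first term in Proposition \ref{horace} is $N(a-1,d)$, by induction.

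The derivation $\eta$ maps the specialized spaces onto spaces $Q^*$ and $P^*$. Thus $\eta U$ is a sum of general blocks $\eta T$ and of a collection $J$. This $J$ consists of at most $p_a$ spaces $P$, or else at most $p_{a-1}$ spaces $Q^*$, together with at most one $Q$ or $P^*$. By Proposition \ref{horace}, \emph{it suffices to prove that $J$ and these blocks are independent in $R_{d-1}$.} Their deficiency is at least $3t_{a-1}$ for $\mathcal S_a$, and at least $3t_{a-1}-3a$ for $s$ spaces $T$. We rename $\eta$ as $\xi$.

In degree $4$ the blocks specialize to general spaces $C$, and Lemma \ref{base} is available. For every possible $J$, \eqref{Lambda} gives
\begin{equation}\label{Lbound}
\Lambda\le17,\,30,\,43,\,56\quad(a=3,4,5,6),\qquad \Lambda\le\max\Big\{65,\binom{a+1}2\Big\}\quad(a\ge7).
\end{equation}

\smallskip
\emph{The case $d=5$.} For $a\ge8$, \eqref{ta} and \eqref{Lbound} give $3t_{a-1}-3a\ge\Lambda$. The remaining collections of quartics are listed below. The smaller value of $s$ gives a subcollection of the last column.
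$$
\begin{array}{c|c|l|l}
a&(t_a,h_a,p_a)&\text{from }\mathcal S_a&\text{from the larger }s\\ \hline
2&(3,0,0)&&\\
3&(4,0,4)&C+4P&3C\\
4&(9,1,0)&C+Q+4Q^*&2C+4Q^*\\
5&(15,0,2)&5C+2P+P^*&6C+P^*\\
6&(21,0,9)&6C+7P&8C+2Q^*\\
7&(36,0,0)&6C+9Q^*&6C+9Q^*
\end{array}
$$
Lemma \ref{base} covers $a=5,6,7$. For $a=4$ the four spaces $Q^*$ are general, since any four points lie in a hyperplane. For $a=3,4$, move every $C$ to $Q$ and every $Q$ to $P$; in $C+4P$ move also one $P$. The reductions are $Q+3P$, $3Q$, $Q+5P$ and $2Q+4P$. They are independent by Theorem \ref{ternary} and Lemma \ref{PQ}, and the spaces $Y'$ are independent by Theorem \ref{known}$\,i)$.

\smallskip
\emph{The case $d\ge6$.} For $5\le\delta<d$ and $b\ge2$, let $u_b(\delta)$ be the largest number of independent general blocks $\xi^{d-\delta}T$ in dimension $b$, and let $X_b(\delta)$ be their deficiency. For $\delta\ge4$, let $K_a(\delta)\ge0$ be least such that $J$ and any number of general blocks $\xi^{d-\delta}T$ are independent whenever their deficiency is at least $K_a(\delta)$. Thus $K_a(4)\le\lceil\Lambda\rceil$. We claim that
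\begin{equation}\label{K}
K_a(\delta)\le X_{a-1}(\delta)+\max\{0,K_a(\delta-1)-3u_{a-1}(\delta)\}\qquad(\delta\ge5).
\end{equation}
If there are at least $u_{a-1}(\delta)$ blocks, take that many as the $B_i$ in Proposition \ref{horace} and use Remark \ref{iterate}.

If there are fewer, take them all. We then need $J$ to be independent in degree $\delta-1$, of size at most $N(a,\delta-1)-3u_{a-1}(\delta)$. Since $N(2,d)\equiv0,1,3$ or $6\pmod7$, we have $2p_2+h_2\le4$. So $J$ has size at most $23$ for $a=3$, and at most $(3a-1)(2a+1)/2$ for $a\ge4$. As $3u_{a-1}(\delta)\le N(a-1,\delta)/(a-1)$, the size condition holds. In degree $4$, $J$ is independent by Lemma \ref{base} if it contains a $Q^*$, and by Lemmas \ref{PQ} and \ref{free}$\,iii)$ otherwise. Differentiating shows that it is independent in all higher degrees. This proves \eqref{K}.

We first apply \eqref{K} with $J$ empty. Then $K_3(4)\le7$, $K_4(4)\le11$, and $K_b(4)\le\binom{b+1}2$ for $b\ge5$. Also $X_2(\delta)\le6$ by Theorem \ref{ternary}, and $X_b(\delta)\le K_b(\delta)+3b$. Induction on $b$ and $\delta$ shows that the maximum in \eqref{K} is zero, and that
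\begin{align*}
&X_b(\delta)\le3\tbinom{b+1}2-3;\\
&u_b(5)=3,5,9,15\ \text{ and }\ X_b(5)=0,6,9,12\quad\text{for }b=2,3,4,5;\\
&3u_b(\delta)\ge3\tbinom{b+1}2-3\quad\text{if }\delta\ge6\text{ or }b\ge6 .
\end{align*}
In this induction the third line follows from the first, and the last two lines make the maximum vanish in dimension $b+1$.

For arbitrary $J$ we now combine these bounds with \eqref{ta}, \eqref{Lbound} and \eqref{K}.
\begin{itemize}
\item For $a=3$ we have $K_3(5)\le8$, $K_3(6)=0$, and $K_3(\delta)\le6$ afterwards. Also $3t_2=12$ for $d=6,7$, and $3t_2\ge15$ for $d\ge8$.
\item For $a=4$ we have $K_4(5)\le21$, and $K_4(\delta)\le15$ afterwards. Also $3t_3=24$ for $d=6$, and $3t_3\ge30$ for $d\ge7$.
\item For $a=5$ we have $K_5(\delta)\le27$ for $\delta\ge5$, and $3t_4\ge42$.
\item For $a=6$ we have $K_6(\delta)\le56$, and $3t_5\ge78$.
\item For $a\ge7$ we have $K_a(\delta)\le\max\{65,3\binom a2\}\le3t_{a-1}-3a$.
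\end{itemize}
So $K_a(d-1)\le3t_{a-1}$ always, and $K_a(d-1)\le3t_{a-1}-3a$ unless $d=6$ and $a\le4$. In these two cases it remains to treat the collection of $s$ spaces $T$. For $a=3$ its $J$ is empty, so $K_3(5)=0$. For $a=4$ its $J$ is a single $Q^*$, so $\Lambda\le15$ and $K_4(5)\le6$. The required inequality holds in both cases.
\end{proof}

\section{Joins of Arbitrary Monomials}

\begin{thm}\label{joins}
Let $n\ge4$ and $d\ge4$, and put $N=\dim R_d$ and $\mu=dn+1$. Suppose that $N\ge20n^2\mu^2$, or that $d=4$ and $N\ge70n\mu^2$. Then every join of varieties $\X_{M_1},\dots,\X_{M_s}$ in $\PP(R_d)$ has the expected dimension.
\end{thm}

For fixed $n\ge4$, the ratio $N/(n^2\mu^2)$ increases to infinity with $d\ge4$. For $d=5$ it tends to infinity with $n$, and so does $N/(n\mu^2)$ for $d=4$. So the hypothesis fails for only finitely many $(n,d)$. The cases $n=2,3$ are covered by Hermite interpolation and Theorem \ref{ternary}.

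The next lemma adapts the stationarity argument of \cite{BC}, which goes back to {\AA}dlandsvik and Nenashev, to several families.

\begin{lem}\label{stat}
Consider general members of $\nu$ irreducible $GL(V)$-stable families of subspaces of $R_d$, all of dimension at most $\mu$. They are independent if their size is at most $N-\mu^2$. They span $R_d$ if their size is at least $N+\nu\mu^2$.
\end{lem}

\begin{proof}
Let $W\ne R_d$ be a sum of general members $Y_i$, and let $Y$ be a further one with $Y\cap W\ne0$. The forms that lie in the general $W$ make up a proper $GL(V)$-stable subspace, which is zero. So $Y\cap W$ varies with some $Y_i$. Adding another member of the family of $Y_i$ then increases $Y\cap W$, and deleting $Y_i$ decreases it.

Hence a dependent collection spans $R_d$ after at most $\mu$ additions, which proves the first statement. If a collection does not span, at most $\nu\mu$ deletions make its sum meet the general member of every family trivially. What remains is independent, which proves the second.
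\end{proof}

\begin{proof}[Proof of Theorem \ref{joins}]
Let $m$ be the size of the collection of tangent spaces. By Lemma \ref{stat} we may assume $m>N-\mu^2$. Following an idea of Galuppi and Oneto \cite{GO}, we use collisions to produce forms that vary independently of the rest. We form three kinds of groups.

\emph{A space $T$ with $r\ge3$.} Collide $\lfloor r/3\rfloor$ disjoint triples of factors as in Lemma \ref{limits}. Each triple contributes $F/L^3$ times a space $C$ of cubics, in which $c$ is arbitrary. The contributions of the triples and of the other factors are independent modulo $F$, since after division by $F$ they have poles along distinct hyperplanes. So they span the limit.

\emph{Two spaces with $r=2$.} Specialize them to the spaces $Q$ of $(L,y)$ and $(L+\epsilon z,w)$. By Taylor expansion, their sum tends to
$$L^{d-2}\spn{L,y,z,w}V+L^{d-3}z^2\spn{y,z,w}+\spn{L^{d-3}zyw}.$$
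Keeping $\spn{y,w}$ fixed, $yw$ is a general quadratic form on it.

\emph{Three spaces with $r=1$.} Place them at $L$, $L+\epsilon y$ and $L+\epsilon z$. Their sum tends to
$$L^{d-2}\spn{L,y,z}V+L^{d-3}\spn{y^3,z^3}+\spn{L^{d-3}yz(y-z)}.$$
Rescaling $y$ and $z$ makes the last form general in $L^{d-3}yz\spn{y,z}$.

At most three spaces, of size at most $4n$, are left over, and each forms a group by itself. The sum has thus been specialized to $W+\spn{v_1,\dots,v_\gamma}$, where the spaces making up $W$ have size $m-\gamma$. Each $v_j$ is general in a space $A_j$, which adds at least two dimensions to its group. Counting in each group gives $\gamma\ge(m-4n)/(5n)$. By Rado's theorem on independent transversals \cite{Ra}, the dimension of this sum is
$$\min_{I\subseteq\{1,\dots,\gamma\}}\Big(\dim\big(W+\sum_{j\in I}A_j\big)+\gamma-|I|\Big).$$
For fixed $I$, the space $W+\sum_{j\in I}A_j$ is a sum of general members of $GL(V)$-stable families, one for each group. They have dimension at most $\mu$, and their size is at least $m-\gamma+2|I|$.

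Suppose $\gamma-|I|\ge\mu^2+\mu$. By Lemma \ref{stat} these members are independent, or their sum has dimension at least $N-\mu^2-\mu$. So the term for $I$ is at least $\min\{m,N\}$.

Otherwise their size exceeds $N+\gamma-3(\mu^2+\mu)$, and we show that they span $R_d$. If $d=4$ and $N\ge70n\mu^2$, the size is at least $N+10\mu^2$ and at most ten families occur, so Lemma \ref{stat} applies.

If $N\ge20n^2\mu^2$, the size is at least $N+3n(\mu^2+\mu)$. Choose an independent subcollection of codimension less than $\mu^2+\mu$. Every remaining member contains the tangent space at a general product $F$ with $r'$ distinct factors. Here $r'\ge r/3$ for a group of the first kind, and $r'=1$ for the others. It therefore contains the space $E$ of $FL'$, for a general linear form $L'$, and this is free of dimension $r'+1$. The member itself has dimension at most $3n(r'+1)$. So these free spaces have size at least $\mu^2+\mu$, and they fill the remaining codimension.
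\end{proof}

The bound in Theorem \ref{joins} is far from optimal. Proposition \ref{horace} holds for any number of factors, but we have not been able to carry out the induction of Section 4 for $r\ge4$ in all the small cases. That is what the full conjecture of \cite{TV} would require of this method.

\end{document}
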